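\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setting}[thm]{Setting}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fka}{\mathfrak a}
\newcommand{\fkb}{\mathfrak b}
\newcommand{\fkM}{\mathfrak M}
\newcommand{\calR}{\mathcal R}
\newcommand{\e}{\mathrm e}
\newcommand{\rmr}{\mathrm r}
\newcommand{\rmK}{\mathrm K}
\newcommand{\rmD}{\mathrm D}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lct}{lct}

\begin{document}

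\title{The almost Gorenstein Rees algebras of $\m$-primary ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary $\m$-primary ideal $I$ in a Gorenstein local ring of dimension $d\ge2$, necessary and sufficient conditions are given for the Rees algebra of $I$ to be almost Gorenstein, both as a local ring and as a graded ring. For $d\ge 3$ the graded property is shown to be very restrictive. The local property is much more common: over a regular local ring of any dimension it holds for every integrally closed $\m$-primary ideal with reduction number at most one. A conjecture of Goto, Matsuoka, Taniguchi and Yoshida on $p_g$-ideals is disproved.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to decide which $\m$-primary ideals of a Gorenstein local ring have almost Gorenstein Rees algebras. Almost Gorenstein rings were introduced by V.~Barucci and R.~Fr\"oberg \cite{BF} for analytically unramified local rings of dimension one. S.~Goto, N.~Matsuoka and T.~T.~Phuong \cite{GMP} removed the assumption on the completion, and S.~Goto, R.~Takahashi and N.~Taniguchi \cite{GTT} removed the restriction on the dimension. Their definitions are as follows.

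\begin{defn}
A Cohen-Macaulay local ring $(A,\n)$ with canonical module $\rmK_A$ is an {\it almost Gorenstein local ring} if there is an exact sequence $0\to A\to \rmK_A\to C\to 0$ in which the minimal number $\mu_A(C)$ of generators of $C$ equals the multiplicity $\e^0_\n(C)$.
\end{defn}

\begin{defn}
Let $B=\bigoplus_{n\ge0}B_n$ be a Cohen-Macaulay graded ring over a local ring $B_0$, with graded maximal ideal $\fkM$, graded canonical module $\rmK_B$ and $a$-invariant $a$. Then $B$ is an {\it almost Gorenstein graded ring} if there is a graded exact sequence $0\to B\to \rmK_B(-a)\to C\to0$ with $\mu_B(C)=\e^0_\fkM(C)$.
\end{defn}

For any embedding of $A$ into $\rmK_A$, the cokernel $C$ is zero or Cohen-Macaulay of dimension $\dim A-1$ (\cite[Lemma 3.1]{GTT}). Hence $\mu_A(C)\le \e^0_\n(C)$, and $C$ is called an Ulrich module when equality holds. We count the zero module as an Ulrich module.

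The Cohen-Macaulay and Gorenstein properties of Rees algebras of $\m$-primary ideals are characterized by the theorem of Goto and Shimoda \cite{GS}. The almost Gorenstein property has been studied one family of ideals at a time. In dimension two it holds for integrally closed ideals in regular local rings \cite{GMTY2} and for $p_g$-ideals in Gorenstein normal rings \cite{GMTY3}; contracted ideals are treated in \cite{GMTY4}. In higher dimension there are results on parameter ideals \cite{GTT,GMTY1,GRTT}, socle ideals \cite{GMTY1}, linearly presented perfect ideals of grade two \cite{GMTY2}, good ideals, and powers of the maximal ideal of a regular local ring \cite{GMTY3}. On the basis of their results, the authors of \cite{GMTY1} suggested that almost Gorenstein graded Rees algebras are rare in dimension at least three. For the related nearly Gorenstein property, see \cite{EY}.

We now describe the results and the plan of the paper. Let $(R,\m)$ be a Gorenstein local ring of dimension $d\ge2$ with infinite residue class field. Let $I$ be an $\m$-primary ideal, $Q$ a minimal reduction of $I$, and $\rho$ the least $n\ge0$ with $I^{n+1}=QI^n$. Put $\calR=\calR(I)=R[It]$ and $\fkM=\m\calR+\calR_+$. By \cite{GS}, $\calR$ is Cohen-Macaulay if and only if $\gr_I(R)$ is Cohen-Macaulay and $\rho\le d-1$. Let $\e_0$ and $\e_1$ be the first two Hilbert coefficients of $I$, and set
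$$
\delta=(d-2)\e_0-2\e_1,\qquad \omega_n=Q^n:I^{d-1},\qquad \fka=\sum_{n=0}^{d-2}\m^nI^{d-2-n}\omega_{n+1}.
$$
For an $\m$-primary ideal $\fkb$ consider the sum of mixed multiplicities
$$
\rmD(\fkb)=\sum_{i=0}^{d-1}\e(\m^{[i]},I^{[d-1-i]},\fkb),
$$
and put $\rmD(R)=0$. In Section 2 we prove the following criterion, which places no restriction on $I$ beyond the necessary Cohen-Macaulayness of $\calR$.

\begin{thm}[Theorem \ref{main}]\label{introA}
Suppose that $\calR$ is Cohen-Macaulay, of type $\rmr(\calR)$. Then
$$
\rmr(\calR)-1\ \le\ \delta+\rmD(\fka)-(d-2)\rmD(I)\ \le\ \delta+\rmD(\omega_1).
$$
The ring $\calR_\fkM$ is an almost Gorenstein local ring if and only if the first inequality is an equality. The ring $\calR$ is an almost Gorenstein graded ring if and only if both are equalities.
\end{thm}

The type $\rmr(\calR)$ is also read off from the ideals $\omega_n$ (Corollary \ref{type}). Theorem \ref{introA} is the almost Gorenstein counterpart of Ooishi's numerical criterion for Gorensteinness \cite{O}. In Section 3 we derive structural results from it.

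\begin{thm}[Theorem \ref{graded}]\label{introB}
Suppose that $d\ge3$ and that $\calR$ is Cohen-Macaulay.
\begin{enumerate}[$(1)$]
\item If $\rho\le d-3$, then $\calR$ is an almost Gorenstein graded ring if and only if $R$ is regular and $I=\m$.
\item If $\rho=d-2$, then $\calR$ is an almost Gorenstein graded ring if and only if for all $1\le n\le d-2$
$$\m(Q:I^{d-1-n})\subseteq Q+I^n\quad\text{and}\quad I(Q:I^{d-1-n})\subseteq Q+I^{n+1}.$$
\item If $\rho=d-1$ and $(Q+I^2):I=I$, then $\calR_\fkM$ is not an almost Gorenstein local ring.
\end{enumerate}
\end{thm}

Assertion (2) should be compared with the description of Gorenstein associated graded rings by colon ideals in \cite{HKU}. As a consequence, under the hypotheses of Theorem \ref{introB}, the Rees algebra of a power $I^k$ with $k\ge2$ is an almost Gorenstein graded ring only when it is Gorenstein (Corollary \ref{powers}). This was known for the maximal ideal of a regular local ring \cite{GMTY3}, and it supports the expectation of \cite{GMTY1}.

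The local property behaves quite differently. In Section 4 we prove the following.

\begin{thm}[Theorem \ref{closed}]\label{introC}
Suppose that $d\ge3$, and that $I$ is integrally closed with $I^2=QI$. Then the following conditions are equivalent.
\begin{enumerate}[$(1)$]
\item $\calR_\fkM$ is an almost Gorenstein local ring.
\item Either $d=3$, or $R$ is a regular local ring.
\end{enumerate}
\end{thm}

In a two-dimensional regular local ring every integrally closed $\m$-primary ideal satisfies $I^2=QI$ (\cite{LT}). So Theorem \ref{introC} carries the main theorem of \cite{GMTY2}, in its local form, to all dimensions. On a smooth complex variety it applies to every integrally closed $\m$-primary ideal whose log canonical threshold exceeds $d-2$ (Corollary \ref{lct}). Finally, in Section 5 we show that \cite[Conjecture 2.3]{GMTY3}, on Rees algebras of $p_g$-ideals over rings which need not be Gorenstein, is false.

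We write $\ell$ for length and $\mu$ for the minimal number of generators. For every ideal $\mathfrak c$ of $R$ we put $\mathfrak c^n=R$ when $n\le0$. A general element of an ideal $\fkb$ is one whose image lies in a suitable non-empty Zariski open subset of $\fkb/\m\fkb$. For mixed multiplicities we refer to \cite[Chapter 17]{SH}.

\section{The case where the ideals are arbitrary $\m$-primary ideals}

We keep the following setting until the end of Section 4.

\begin{setting}
Let $R$, $I$, $Q=(a_1,\ldots,a_d)$, $\rho$, $\calR$, $\fkM$, $\delta$, $\omega_n$, $\fka$ and $\rmD$ be as in the Introduction, and assume that $\calR$ is Cohen-Macaulay. We set $A=\calR_\fkM$, $\ol R=R/Q$, $\ol I=I/Q$, and
$$
J_n=(0):_{\ol R}\ol I^{\,d-1-n},\qquad K=\bigoplus_{n\ge0}\omega_{n+1}t^n\subseteq R[t].
$$
\end{setting}

Since $\gr_I(R)$ is Cohen-Macaulay, $Q\cap I^n=QI^{n-1}$ for all $n\ge 1$ (\cite{VV}). Hence $\rho$ is the largest $n$ with $\ol I^{\,n}\ne(0)$, and $\e_1=\sum_{n\ge1}\ell(\ol I^{\,n})$. Since $\ol R$ is Gorenstein of length $\e_0$, we have $\ell(J_n)=\e_0-\ell(\ol I^{\,d-1-n})$.

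We first need the canonical module of $\calR$. Its description is essentially known (\cite{U}, \cite[Remark 2.2]{PU}), but we include a proof of the form used here.

\begin{prop}\label{can}
\begin{enumerate}[$(1)$]
\item $K\cong\rmK_\calR(1)$ as a graded $\calR$-module.
\item For every $n\ge0$ the map $R\to\ol R$ induces an isomorphism $\omega_{n+1}/Q\omega_n\cong J_n$.
\item $\omega_{n+1}=Q\omega_n$ for $n\ge d-1$, and $\omega_n=R$ if and only if $n\le d-1-\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $I^j=Q^{j-d+1}I^{d-1}$ for $j\ge d-1$, and $Q^{i+1}:Q=Q^i$ for $i\ge0$. It follows that
$$
(*)\qquad \omega_{n+1}=\{z\in R\mid zI^j\subseteq Q^{n+j+2-d}\text{ for all }j\in\mathbb Z\}.
$$

(1) Let $S=R[Qt]$. Then $\rmK_S(1)\cong L:=\bigoplus_{n\ge0}Q^{n+2-d}t^n$ (\cite[Theorem 2.7]{U}). As $\calR$ is a finite birational extension of $S$, we get $\rmK_\calR(1)\cong L:\calR$, which equals $K$ by $(*)$.

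(2) Let $u=t^{-1}$. The ring $S'=R[Qt,u]$ is Gorenstein, and $\calR'=R[It,u]$ is a maximal Cohen-Macaulay $S'$-module. By $(*)$, the component of degree $n-d+2$ of $\Hom_{S'}(\calR',S')=S':\calR'$ is $\omega_{n+1}$. The sequence $a_1t,\ldots,a_dt$ is regular on $S'$ and $\calR'$, with quotients $\ol R[u]$ and $\bigoplus_{j\in\mathbb Z}\ol I^{\,j}t^j$. Therefore
$$
\Hom_{S'}(\calR',S')\otimes_{S'}\ol R[u]\cong \Hom_{\ol R[u]}\Bigl(\bigoplus_{j\in\mathbb Z}\ol I^{\,j}t^j,\ \ol R[u]\Bigr).
$$
A homomorphism of degree $n-d+2$ on the right is multiplication by $zt^{n-d+2}$, where $z\in \ol R$ is subject only to $z\ol I^{\,d-1-n}=(0)$. This proves (2), and (3) follows from (2).
\end{proof}

\begin{cor}\label{type}
The $\calR$-module $K$ is generated in degrees at most $d-2$, and
$$
\rmr(\calR)=\mu_R(\omega_1)+\sum_{n=1}^{d-2}\ell\bigl(J_n/(\m J_n+IJ_{n-1})\bigr).
$$
\end{cor}

For a finitely generated module $X$ of dimension at most $d$ over $A$ or $\calR$, put
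$$\e(X)=\lim_{n\to\infty}d!\,\ell(X/\fkM^nX)/n^d.$$
Suppose that $X$ is graded and is killed by a power of $\m$. Then $Qt$ generates a reduction of $\fkM$ modulo the annihilator of $X$. Hence $\e(X)=\lim (d-1)!\,\ell(X_n)/n^{d-1}$, and $\e(X)=\ell(X/QtX)$ if $X$ is Cohen-Macaulay of dimension $d$.

\begin{lem}\label{delta}
We have $I\calR\subseteq K$ and $\e(K/I\calR)-\e(\calR/I\calR)=\delta$.
\end{lem}

\begin{proof}
The inclusion follows from $I^d\subseteq Q$. Both $K$ and $I\calR$ are maximal Cohen-Macaulay $\calR$-modules, so $K/I\calR$ is zero or Cohen-Macaulay of dimension $d$. It is killed by a power of $\m$. By Proposition \ref{can},
$$
\e(K/I\calR)=\sum_{n=0}^{d-2}\ell(J_n/\ol I^{\,n+1})=\sum_{n=0}^{d-2}\bigl[\e_0-\ell(\ol I^{\,d-1-n})-\ell(\ol I^{\,n+1})\bigr]=(d-1)\e_0-2\e_1,
$$
while $\e(\calR/I\calR)=\e_0$.
\end{proof}

\begin{lem}\label{section}
Let $g\in\m$ be $R$-regular, and let $H$ be the kernel of the natural surjection $\calR/g\calR\to\calR(I(R/gR))$. Then $H$ is killed by a power of $\m$, $\e(H)=\e(I;R/gR)$, and
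$$
\e(\calR/g\calR)=\sum_{i=0}^{d-1}\e(\m^{[i]},I^{[d-1-i]};R/gR).
$$
\end{lem}

\begin{proof}
The module $H_n=(I^n\cap gR)/gI^n\cong(I^n:g)/I^n$ has the same length as $R/(I^n+gR)$. This gives the assertions on $H$, and $\e(H)$ is the term $i=0$ of the sum. By Verma's formula \cite{V}, the remaining terms add up to the multiplicity of the Rees algebra $\calR(I(R/gR))$.
\end{proof}

The main tool is Rees' theorem on degree functions \cite{Rees}. Let $\mathcal V$ be the finite set of Rees valuations of the maximal ideals of the domains $\widehat A/\p$, where $\p$ runs through the minimal primes of $\widehat A$. Rees' theorem, applied to these domains and combined with the associativity formula, gives positive integers $d_v$ such that
$$
\e(A/gA)=\sum_{v\in\mathcal V}d_v\,v(g)\quad\text{for every $A$-regular element } g\in A.
$$
For a regular element $\xi$ of the total ring of fractions of $A$ we set $\deg\xi=\sum_v d_vv(\xi)$. If $L$ is an ideal of $R$ or an $\calR$-submodule of $K$, and $L$ contains a regular element, we set
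$$v(L)=\min\{v(\xi)\mid\xi\in L\},\qquad \deg L=\sum_{v\in\mathcal V} d_vv(L).$$
For each $v$, the elements of $L$ with value greater than $v(L)$ give a proper subspace of $L/\m L$ (resp.\ $L/\fkM L$). As $R/\m$ is infinite, a general $\xi\in L$ satisfies $v(\xi)=v(L)$ for all $v$. Such a $\xi$ is regular, and $\deg\xi=\deg L$.

\begin{lem}\label{val}
\begin{enumerate}[$(1)$]
\item $v(t)=v(\m)-v(I)\le0$ for every $v\in\mathcal V$.
\item $\deg\fkb=\rmD(\fkb)$ if $\fkb$ is $\m$-primary or $\fkb=R$.
\item $\deg K=\rmD(\fka)-(d-2)\rmD(I)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The initial forms of the elements $z\in\fkM^n$ with $v(z)>n\,v(\fkM)$ span a prime ideal $P$ of $\gr_\fkM(A)$. Since $v$ is a Rees valuation of the maximal ideal of a complete local domain of dimension $d+1$, the ring $\gr_\fkM(A)/P$ has dimension $d+1$. If $v(It)>v(\fkM)$, this ring would be a homomorphic image of $\gr_\m(R)$. If $v(\m)>v(\fkM)$, it would be a homomorphic image of $\calR/\m\calR$. Both of these have dimension $d$. Hence $v(It)=v(\fkM)=v(\m)$.

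(2) Let $\fkb$ be $\m$-primary and let $g\in\fkb$ be general. Then $\deg\fkb=\deg g=\e(\calR/g\calR)$. Moreover $\e(\m^{[i]},I^{[d-1-i]};R/gR)=\e(\m^{[i]},I^{[d-1-i]},\fkb)$ for all $i$, by the theorem of Risler and Teissier (\cite[Section 17.4]{SH}). Now apply Lemma \ref{section}.

(3) By Corollary \ref{type} and (1),
$$
v(K)=\min_{0\le n\le d-2}\bigl[v(\omega_{n+1})+n\,v(\m)-n\,v(I)\bigr]=v(\fka)-(d-2)v(I).
$$
Thus (3) follows from (2).
\end{proof}

\begin{prop}\label{mult}
If $\xi\in K_\fkM$ is regular, then $\e(K_\fkM/A\xi)=\delta+\deg\xi$.
\end{prop}

\begin{proof}
For fractional ideals $L,L'$ of $A$ put $[L:L']=\e(L/L'')-\e(L'/L'')$, where $L''$ is any fractional ideal contained in $L\cap L'$. This symbol is well defined and additive, and it is unchanged when both ideals are multiplied by a regular element. Writing $\xi=g/h$ with $g,h\in A$ regular, we get $[A:A\xi]=[A:gA]-[A:hA]=\deg\xi$. By Lemma \ref{delta}, $[K_\fkM:A]=\delta$.
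\end{proof}

We can now prove the criterion.

\begin{thm}\label{main}
We have $\rmr(\calR)-1\le\delta+\rmD(\fka)-(d-2)\rmD(I)\le\delta+\rmD(\omega_1)$, and the following hold.
\begin{enumerate}[$(1)$]
\item $A$ is an almost Gorenstein local ring if and only if $\rmr(\calR)-1=\delta+\rmD(\fka)-(d-2)\rmD(I)$. In that case $K_\fkM/A\xi$ is an Ulrich module for every regular $\xi\in K$ with $\deg\xi=\deg K$.
\item $\calR$ is an almost Gorenstein graded ring if and only if $\rmr(\calR)-1=\delta+\rmD(\omega_1)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{val}, the second and third members of the displayed inequalities are $\delta+\deg K$ and $\delta+\deg\omega_1$. We have $\deg K\le\deg\omega_1$, because $\omega_1\subseteq K$.

Embeddings $A\to\rmK_A$ correspond to regular elements $\xi\in K_\fkM$, and graded embeddings $\calR\to\rmK_\calR(1)$ correspond to regular elements $\xi\in\omega_1$. Let $L=K$ in the local case and $L=\omega_1$ in the graded case. For $C=K_\fkM/A\xi$, Proposition \ref{mult} gives
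$$
\rmr(\calR)-1\le\mu(C)\le\e(C)=\delta+\deg\xi .
$$
Take $\xi\in L$ with $\deg\xi=\deg L$. We obtain $\rmr(\calR)-1\le\delta+\deg L$, and $C$ is an Ulrich module if equality holds.

Conversely, suppose that $C$ is an Ulrich module for some $\xi\in K_\fkM$ (resp.\ $\xi\in\omega_1$). If $\xi\notin\fkM K_\fkM$, then $\rmr(\calR)-1=\mu(C)=\e(C)\ge\delta+\deg L$. Otherwise $\xi\in\fkM K_\fkM$ (resp.\ $\xi\in\m\omega_1$), so $\deg\xi\ge\deg L+1$ and $\rmr(\calR)=\mu(C)=\e(C)\ge\delta+\deg L+1$. In either case $\rmr(\calR)-1=\delta+\deg L$.
\end{proof}

\begin{rem}
If $d=2$, then $\fka=\omega_1=J$, where $J=Q:I$, and $\e_1=\ell(R/J)$. So the local and graded properties coincide, and they hold if and only if
$$\mu_R(J)-1=\e(\m,J)+\e(I,J)-2\ell(R/J),$$
where the mixed multiplicities are read as $0$ when $J=R$.
\end{rem}

\section{The case where the dimension is at least three}

In this section $d\ge3$. We set $b=\max\{0,\,d-2-\rho\}$ and write $K_{\ge n}=\bigoplus_{j\ge n}K_j$.

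\begin{lem}\label{xi}
If $A$ is almost Gorenstein, then $K_\fkM/A\xi$ is an Ulrich module for some regular $\xi\in K_{\ge b}$.
\end{lem}

\begin{proof}
If $b>0$, then $K_n=Rt^n$ for $0\le n\le b$, by Proposition \ref{can} (3). Since $v(t)\le0$, we get $v(K_{\ge b})=v(K)$ for all $v\in\mathcal V$. Now apply Theorem \ref{main} (1) to a general element of $K_{\ge b}$.
\end{proof}

The quotient used in the next proof appears, for Gorenstein $\gr_I(R)$, in \cite[Section 3]{GMTY3}.

\begin{prop}\label{regular}
If $\rho\le d-3$ and $A$ is almost Gorenstein, then $R$ is regular.
\end{prop}

\begin{proof}
Here $b\ge1$. The module $X=K/K_{\ge b}$ is $R$-free of rank $b$ and is killed by $\calR_+^b$. Hence it is a Cohen-Macaulay $A$-module of dimension $d$, with $\mu(X)\le b$ and $\e(X)=b\,\e^0_\m(R)$. Take $\xi$ as in Lemma \ref{xi} and put $C=K_\fkM/A\xi$. There is an exact sequence $0\to C'\to C\to X\to0$, in which $C'$ is zero or Cohen-Macaulay of dimension $d$. Therefore
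$$
\e(C')+b\,\e^0_\m(R)=\e(C)=\mu(C)\le\mu(C')+b\le\e(C')+b,
$$
so that $\e^0_\m(R)=1$.
\end{proof}

\begin{lem}\label{top}
We have $\omega_{d-1}=I\omega_{d-2}$ if and only if $(Q+I^2):I=I$.
\end{lem}

\begin{proof}
By Proposition \ref{can} (2), the first equality means $J_{d-2}=IJ_{d-3}$. In the Gorenstein Artinian ring $\ol R$, the annihilators of these two ideals are $\ol I$ and $\ol I^{\,2}:\ol I$.
\end{proof}

\begin{prop}\label{key}
Suppose that $A$ is almost Gorenstein and $\omega_{d-1}=I\omega_{d-2}$. Then $\rho\le d-2$ and $I^\rho\not\subseteq\m\omega_{d-1}$.
\end{prop}

\begin{proof}
Let $\n=(\m,Qt)\calR$, which is a reduction of $\fkM$. Take $\xi\in K_{\ge b}$ as in Lemma \ref{xi} and put $C=K_\fkM/A\xi$. We claim that
$$
(**)\qquad \n\fkM K_\fkM\cap A\xi\subseteq\n A\xi.
$$
This is clear if $C=(0)$. Otherwise choose $f_1,\ldots,f_d\in\n A$ which generate a reduction of $\fkM A$ modulo the annihilator of $C$, and let $\mathfrak f=(f_1,\ldots,f_d)$. Since $C$ is an Ulrich module, $\fkM C=\mathfrak fC$. Hence $\fkM K_\fkM\subseteq\mathfrak fK_\fkM+A\xi$, and so $\n\fkM K_\fkM\subseteq\mathfrak fK_\fkM+\n A\xi$. The sequence $f_1,\ldots,f_d$ is $C$-regular, so $\mathfrak fK_\fkM\cap A\xi=\mathfrak f\xi$. This proves $(**)$.

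The hypothesis and Proposition \ref{can} (3) give $K_{\ge d-2}\subseteq\fkM K$ and $K_{\ge d-1}=Qt\cdot K_{\ge d-2}$. Thus
$$
\m K_{d-2}+K_{\ge d-1}\subseteq\n\fkM K.
$$
By the definition of $\rho$ and Nakayama's lemma, there is $c\in I^\rho$ with $ct^\rho\notin\n$. If $\rho=d-1$, then $ct^\rho\xi\in K_{\ge d-1}$. If $\rho\le d-2$ and $I^\rho\subseteq\m\omega_{d-1}$, then $\rho+b=d-2$, so $ct^\rho\xi\in\m K_{d-2}+K_{\ge d-1}$. In both cases $(**)$ yields $ct^\rho\in\n A\cap\calR=\n$, a contradiction.
\end{proof}

\begin{thm}\label{graded}
\begin{enumerate}[$(1)$]
\item If $\rho\le d-3$, then $\calR$ is an almost Gorenstein graded ring if and only if $R$ is regular and $I=\m$.
\item If $\rho\le d-2$, then $\calR$ is an almost Gorenstein graded ring if and only if $\m J_n\subseteq\ol I^{\,n}$ and $IJ_n\subseteq\ol I^{\,n+1}$ for all $1\le n\le d-2$.
\item If $\rho=d-1$ and $(Q+I^2):I=I$, then $A$ is not an almost Gorenstein local ring.
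\end{enumerate}
\end{thm}

\begin{proof}
(2) Here $\omega_1=R$, so $\calR\subseteq K$. The module $C=K/\calR$ has $\mu(C)=\rmr(\calR)-1$, and $\e(C)=\delta$ by Proposition \ref{mult}. By Theorem \ref{main} (2), $\calR$ is an almost Gorenstein graded ring if and only if $C$ is an Ulrich module. Since $C$ is killed by a power of $\m$, we have $\e(C)=\ell(C/QtC)$. So $C$ is an Ulrich module if and only if $\fkM$ kills
$$
C/QtC\cong\bigoplus_{n=1}^{d-2}\bigl(J_n/\ol I^{\,n}\bigr)t^n.
$$
This is the stated condition.

(1) Here $J_1=\ol R$. The conditions of (2) for $n=1$ say that $\m\subseteq I$ and $I\subseteq Q+I^2$, that is, $\m=I=Q$. Conversely, if $\m=I=Q$, then $\ol R$ is a field and all the conditions hold.

(3) This follows from Lemma \ref{top} and Proposition \ref{key}.
\end{proof}

\begin{cor}
Let $I=\m$. Then the following conditions are equivalent.
\begin{enumerate}[$(1)$]
\item $\calR_\fkM$ is an almost Gorenstein local ring.
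\item $\calR$ is an almost Gorenstein graded ring.
\item Either $R$ is regular, or $\rho=d-2$ and $\m(Q:\m^{d-1-n})\subseteq Q+\m^{n+1}$ for all $1\le n\le d-2$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $\fka=\m^{d-2}\omega_1$, so (1) and (2) are equivalent by Theorem \ref{main}. If $Q\ne\m$, then $(Q+\m^2):\m=\m$. Hence Theorem \ref{graded} gives the rest.
\end{proof}

\begin{cor}\label{powers}
Let $k\ge2$.
\begin{enumerate}[$(1)$]
\item If the localization of $\calR(I^k)$ at its graded maximal ideal is almost Gorenstein, then $d-1-\rho$ is a positive multiple of $k$.
\item $\calR(I^k)$ is an almost Gorenstein graded ring if and only if it is a Gorenstein ring.
\end{enumerate}
\end{cor}

\begin{proof}
The ring $\calR(I^k)=\calR^{(k)}$ is Cohen-Macaulay. We mark the data attached to $I^k$ by primes. The canonical module of $\calR^{(k)}$ is the Veronese submodule $(\rmK_\calR)^{(k)}$. So there is a unit $z$ in the total ring of fractions of $R$ with $\omega_n'=z\omega_{kn}$ for all $n\ge1$. These ideals have finite colength and $\operatorname{depth}R\ge2$, so $z$ is a unit of $R$ and $\omega'_n=\omega_{kn}$. By Proposition \ref{can} (3) we get
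$$
(\dagger)\qquad\omega'_{n+1}=I^k\omega'_n\quad\text{whenever } kn\ge d-1.
$$
Putting $s=d-1-\rho$ and $s'=\lfloor s/k\rfloor$, we also get $\rho'=d-1-s'\ge1$.

(1) Since $k(d-2)\ge d-1$, Proposition \ref{key} applies to $I^k$. It shows that $s'\ge1$ and $I^{k\rho'}\not\subseteq\m\omega_{k(d-1)}$. If $k$ does not divide $s$, then $k\rho'-1+s\ge k(d-1)$. Hence $I^{k\rho'-1}=I^{k\rho'-1}\omega_s\subseteq\omega_{k(d-1)}$, and so $I^{k\rho'}\subseteq\m\omega_{k(d-1)}$, a contradiction.

(2) Suppose that $\calR(I^k)$ is an almost Gorenstein graded ring. Then $\rho'\le d-2$ by (1). By the proof of Theorem \ref{graded} (2), the number of minimal generators of $K'$ in degree $n$, for $1\le n\le d-2$, is
$$
w_n=\ell(J'_n/\ol{I'}^{\,n})=\e'_0-\ell(\ol{I'}^{\,d-1-n})-\ell(\ol{I'}^{\,n}).
$$
Thus $w_n=w_{d-1-n}$. By $(\dagger)$, $w_n=0$ for $n\ge(d-1)/2$. Hence all $w_n$ vanish, and $K'$ is cyclic. The converse is clear.
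\end{proof}

The next example shows that the hypothesis $(Q+I^2):I=I$ in Theorem \ref{graded} (3) is needed.

\begin{ex}
Let $R=\mathbb C[[x,y,z]]$ and $Q=(x^2,y^3,z^6)$. Give $x,y,z$ the weights $3,2,1$, and let $I$ be generated by the monomials of weight at least $6$. Every monomial of weight at least $12$ is divisible by a monomial of weight $6$: either it lies in $Q$, or it is $xy^2z^5=(xz^3)(y^2z^2)$. Hence $I^n$ is generated by the monomials of weight at least $6n$. So $\calR$ is normal, and it is Cohen-Macaulay by \cite{Ho}.

We have $\e_0=36$, $\ell(\ol I)=20$ and $\ol I^{\,2}=(xy^2z^5)$. Thus $\rho=2=d-1$, $\delta=-6$ and $\omega_1=\m$. Moreover $\rmD(\m)=6+2+1=9$. The ideal $J_1$ is generated by the monomials of weight at least $7$, and $xy^2\in J_1$ is a minimal generator of $\ol I$. Hence $xy^2\notin\m J_1+IJ_0$, and $\rmr(\calR)\ge4$ by Corollary \ref{type}. Since $\delta+\rmD(\omega_1)=3$, Theorem \ref{main} shows that $\calR$ is an almost Gorenstein graded ring of type $4$.
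\end{ex}

\begin{rem}
When $\rho=d-1$ and $(Q+I^2):I\ne I$, the almost Gorenstein property is decided by Theorem \ref{main}, but we have no description like Theorem \ref{graded} (2). We do not know whether almost Gorenstein Rees algebras with $\rho=d-1$ exist over Gorenstein rings of dimension $d\ge4$.
\end{rem}

\section{The case where the ideals are integrally closed}

In this section $d\ge3$ and $I^2=QI$. The Cohen-Macaulayness of $\calR$ is then automatic (\cite{VV,GS}). We set $J=Q:I$.

\begin{prop}\label{stable}
\begin{enumerate}[$(1)$]
\item $A$ is an almost Gorenstein local ring if and only if both of the following hold: $d=3$ or $R$ is regular, and
$$\ell\bigl((I+\m J)/I\bigr)\le\rmD(I)-\rmD(I+\m J).$$
\item $\calR$ is an almost Gorenstein graded ring if and only if either $R$ is regular and $I=\m$, or $d=3$ and $\m J\subseteq I$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\fkb=I+\m J$. We have $\omega_n=R$ for $n\le d-2$, and $\omega_{d-1}=J$. Therefore $\fka=\m^{d-3}\fkb$ and $\rmr(\calR)=d-2+\ell(J/\fkb)$. Since $\e_1=\ell(I/Q)=\ell(R/J)$, we have $\delta=(d-3)\e_0+\ell(J/I)$. The function $\rmD$ is additive on products, and $\rmD(\m)-\rmD(I)=\e^0_\m(R)-\e_0$ because the other terms cancel. Hence the non-negative integer $\delta+\rmD(\fka)-(d-2)\rmD(I)-(\rmr(\calR)-1)$ equals
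$$
(d-3)\bigl(\e^0_\m(R)-1\bigr)+\ell(\fkb/I)-\bigl[\rmD(I)-\rmD(\fkb)\bigr].
$$
If $d\ge4$ and $A$ is almost Gorenstein, then $R$ is regular by Proposition \ref{regular}. If $d=3$ or $R$ is regular, the first summand vanishes, and Theorem \ref{main} (1) gives the assertion.

(2) This is Theorem \ref{graded} for $\rho\le1$.
\end{proof}

For socle ideals $J=\m$, and the condition in (2) reads $\m^2\subseteq I$. This accounts for the ideals $(x)+\m^2$ found in \cite{GMTY1}.

To verify the inequality in (1) we use the theorem of Huneke \cite{Hu} and Itoh \cite{It}. It states that if $Q$ is generated by a regular sequence in a Noetherian ring, then
$$
Q^n\cap(Q^{n+1})^*=Q^nQ^*\quad\text{for all }n\ge0,
$$
where ${}^*$ denotes integral closure.

\begin{lem}\label{length}
Suppose that $I$ is integrally closed, and let $\fkb$ be an ideal with $I\subseteq\fkb\subseteq\m$. Then $\ell(\fkb/I)\le\e_0-\e(I^{[d-1]},\fkb)$.
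\end{lem}

\begin{proof}
Let $S=R[Qt]$ and $T=S_{\m S}$. Then $T$ is a one-dimensional Cohen-Macaulay local ring, and $QT=a_1T$. Since $S/QS$ is a polynomial ring over $R/Q$,
$$
\ell_T(\fkb T/IT)=\ell(\fkb/I)\quad\text{and}\quad\ell_T(T/a_1T)=\e_0.
$$
If $zt^n\in S$ is integral over $QS$, then $z\in Q^n\cap(Q^{n+1})^*=Q^nI$. Hence $IS$ is the integral closure of $QS$, and $IT$ is the integral closure of $a_1T$.

For each minimal prime $\q$ of $\widehat T$, let $V_\q$ be the normalization of $\widehat T/\q$. It is a discrete valuation ring, finite over $\widehat T$. Choose a general $g\in\fkb$, so that $gV_\q=\fkb V_\q$ for all $\q$ and $\e(I;R/gR)=\e(I^{[d-1]},\fkb)$. As $IT$ is integrally closed, $\fkb T/IT$ embeds into $\bigoplus_\q gV_\q/a_1V_\q$. Consequently
\begin{align*}
\ell(\fkb/I)&\le\sum_\q\ell(\widehat T_\q)\bigl[\ell_T(V_\q/a_1V_\q)-\ell_T(V_\q/gV_\q)\bigr]\\
&=\ell_T(T/a_1T)-\ell_T(T/gT).
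\end{align*}

It remains to compute $\ell_T(T/gT)$. Apply Lemma \ref{section} to the ideal $Q$, and let $H\subseteq S/gS$ be the resulting kernel. The quotient $(S/gS)/H$ has a regular element in $\m$, and its localization at $\m S$ has finite length. So this localization vanishes, and $H_{\m S}=T/gT$. Since $S/\m S$ is a polynomial ring over a field,
$$\ell_T(T/gT)=\e(H)=\e(Q;R/gR)=\e(I^{[d-1]},\fkb).\qedhere$$
\end{proof}

\begin{thm}\label{closed}
Suppose that $I$ is integrally closed and $I^2=QI$. Then the following conditions are equivalent.
\begin{enumerate}[$(1)$]
\item $\calR_\fkM$ is an almost Gorenstein local ring.
\item Either $d=3$, or $R$ is a regular local ring.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\fkb=I+\m J$. Mixed multiplicities do not increase when one of the ideals is enlarged. So every term of
$$
\rmD(I)-\rmD(\fkb)=\sum_{i=0}^{d-1}\bigl[\e(\m^{[i]},I^{[d-1-i]},I)-\e(\m^{[i]},I^{[d-1-i]},\fkb)\bigr]
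$$
is non-negative. The term $i=0$ is at least $\ell(\fkb/I)$ by Lemma \ref{length}. Now apply Proposition \ref{stable} (1).
\end{proof}

\begin{cor}\label{lct}
Let $R$ be the local ring of a smooth complex variety of dimension $d\ge3$ at a closed point. Let $I$ be any integrally closed $\m$-primary ideal with $\lct(I)>d-2$. Then $I^2=QI$, and $\calR_\fkM$ is an almost Gorenstein local ring.
\end{cor}

\begin{proof}
The hypothesis says that the multiplier ideal $\mathcal J(I^{d-2})$ equals $R$. By Skoda's theorem (\cite[Theorem 9.6.21]{L}),
$$
I^2=I^2\mathcal J(I^{d-2})\subseteq\mathcal J(I^d)=\mathcal J(Q^d)=Q\,\mathcal J(Q^{d-1})\subseteq Q.
$$
Hence $I^2\subseteq Q\cap(Q^2)^*=QI$, and Theorem \ref{closed} applies.
\end{proof}

\begin{ex}
Let $R$ be as in Corollary \ref{lct}.
\begin{enumerate}[$(1)$]
\item If $I$ contains $d-2$ members of a regular system of parameters, then $\lct(I)>d-2$. The Rees algebras of these integrally closed ideals are Cohen-Macaulay normal domains by \cite{EGHU}. Corollary \ref{lct} shows that they are also almost Gorenstein at $\fkM$.
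\item Let $\m=(x,y,z)$ and $I=(x,y^2,yz^2,z^4)$, with $Q=(x,y^2,z^4)$. Then $J=(x,y,z^2)$ and $yz\in\m J\setminus I$. So $\calR_\fkM$ is an almost Gorenstein local ring, but $\calR$ is not an almost Gorenstein graded ring.
\item The ideals $\m^3$ for $d=3$ and $\m^2$ for $d=4$ are integrally closed, with reduction number $2$ and log canonical threshold $d-2$. By Corollary \ref{powers} (1), their Rees algebras are not almost Gorenstein at $\fkM$. So neither the bound on the reduction number nor the bound on the threshold can be relaxed in general.
\end{enumerate}
\end{ex}

\section{The case where the base ring is not Gorenstein}

Let $R$ be a two-dimensional excellent normal local domain over an algebraically closed field. An $\m$-primary ideal $I$ which is not a parameter ideal is a $p_g$-ideal if and only if $I^2=QI$ for some parameter ideal $Q\subseteq I$ and all powers of $I$ are integrally closed (\cite{OWY}). It is conjectured in \cite[Conjecture 2.3]{GMTY3} that $\calR(I)$ is then an almost Gorenstein graded ring, and this is proved there when $R$ is Gorenstein. The Gorenstein hypothesis cannot be removed.

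\begin{prop}
Let $U=\mathbb C[x,y,z]/(x^4+y^4+z^4)$, and let $(R,\m)$ be the localization of $B=\bigoplus_{n\ge0}U_{2n}$ at its graded maximal ideal. Then $I=(xy)+\m^2$ is a $p_g$-ideal of $R$, and $\calR(I)$ is not an almost Gorenstein graded ring.
\end{prop}

\begin{proof}
The ring $R$ is a normal domain, and its canonical module $W$ is the localization of $\bigoplus_{n\ge0}U_{2n+1}$. We have $\dim U_1=3$ and $\dim U_j=4j-2$ for $j\ge2$. Let $Q=(xy,z^4)R$. The Gorenstein Artinian ring $U/(xy,z^4)U$ has socle degree $7$. Hence $U_8=xyU_6+z^4U_4$, and $I^2=QI$.

Since $\gr_\m(R/xyR)=B/xyB$ is reduced, the ideals $I^n(R/xyR)=\m^{2n}(R/xyR)$ are integrally closed. So $(I^n)^*\subseteq I^n+(xy)$. As $xy$ is a minimal generator of a minimal reduction of $I$, every Rees valuation $v$ of $I$ satisfies $v(xy)=v(I)$. Thus $(I^n)^*:xy=(I^{n-1})^*$, and $(I^n)^*=I^n$ by induction on $n$. Therefore $I$ is a $p_g$-ideal.

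By \cite[Section 2.2]{GMTY3}, $\rmK_\calR(1)\cong\bigoplus_{n\ge0}I^n\omega\, t^n$, where $\calR=\calR(I)$ and $\omega=QW:_WI$. The image of $I$ in $U/(xy,z^4)U$ consists of the components of degrees $4$ and $6$. By duality, its annihilator in the odd part consists of the components of degrees $5$ and $7$. Hence $\omega=xyW+U_5R$, and
$$
\mu_R(\omega)\le\dim U_1+(\dim U_5-\dim U_3)=11.
$$

Let $0\ne\xi\in\omega$ and $C=\rmK_\calR(1)/\calR\xi$, so that $\mu_\calR(C)\le11$. The initial form of $\xi$ has degree $j\ge3$ in $U$. Since $\gr_\m(W)=\bigoplus_n U_{2n+1}$ is torsion-free over $B$, we get $\e^0_\m(W/R\xi)=4j\ge12$. For a minimal prime $\p$ of $W/R\xi$, put $P=\p R[t]\cap\calR$. Then $C_P$ has the same length as $(W/R\xi)_\p$. Moreover $\calR/P=\calR(I(R/\p))$ has dimension two, and it has the same multiplicity as $R/\p$ by \cite{V}. The associativity formula gives
$$
\e^0_\fkM(C)\ge\e^0_\m(W/R\xi)\ge12>\mu_\calR(C).
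$$
So $C$ is not an Ulrich module for any choice of $\xi$.
\end{proof}

\end{document}
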